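\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\DeclareMathOperator*{\essinf}{ess.inf}
\DeclareMathOperator*{\esssup}{ess.sup}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\bf A direct proof of the representation of the penalty term of dynamic concave utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Delbaen, Peng and Rosazza Gianin on the penalty term of time-consistent concave utilities in a Brownian filtration. The integrand is read off from the Doob--Meyer decompositions of the utility processes, and no backward stochastic differential equation is needed.
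\end{abstract}

\section{Introduction}

The axiomatic study of risk measures began with the coherent case, treated by Artzner et al.\ \cite{ADEH}, and continued with the convex case, treated by F\"ollmer and Schied \cite{FS} and by Frittelli and Rosazza Gianin \cite{FR}. A concave utility is a convex risk measure with the sign reversed. Under a continuity assumption it is an infimum of expectations corrected by a penalty term. Conditional and time-consistent versions of this theory are developed in Detlefsen and Scandolo \cite{DS}, Cheridito et al.\ \cite{CDK} and Bion-Nadal \cite{BN}.

Following the work of Delbaen \cite{D} on the coherent case, Delbaen, Peng and Rosazza Gianin \cite{DPR} determined the penalty term of time-consistent concave utilities in a Brownian filtration. If the reference measure has zero penalty, then
$$
c_{\sigma,\tau}(Q)=E_Q\Big[\int_\sigma^\tau f(t,q_t)\,dt\,\Big|\,\F_\sigma\Big],
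$$
where $q$ is the Girsanov kernel of $Q$ and $f$ is convex in its last variable. Their proof first restricts the kernels to $\Vert q\Vert\le n$. Each restricted utility is identified with a $g$-expectation by the theorem of Coquet et al.\ \cite{CHMP}, and the generators are matched by converse comparison and measurable selection. The restriction is then removed through a study of the increasing process of the potential $c_{t,T}(Q)$. Tang and Wei \cite{TW} discuss the representation in the presence of jumps. Zheng \cite{Z} obtains a dual representation for unbounded positions under a domination condition, again through $g$-expectations. The recent work of Ferrari et al.\ \cite{FLRZ} on acceptance sets takes the general result from \cite{DPR}. We know of no earlier proof of that result which avoids $g$-expectations.

\medskip
Our purpose is to give such a proof. For bounded $\xi$, the utility process $u_t(\xi)$ is a submartingale. Let $-\int Z^\xi dB$ be its martingale part and $a^\xi$ the density of the absolutely continuous part of its drift. We will show that one can take
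$$
f(t,x)=\sup_n\,\{Z^{\xi_n}_t\cdot x-a^{\xi_n}_t\}
$$
for a suitable sequence $(\xi_n)$. Convexity, lower semi-continuity and measurability are then evident. The upper bound on the penalty follows from Girsanov's theorem. The lower bound holds because switching finitely often between utility processes produces a position of zero utility. The argument needs no auxiliary utilities and no measurable selection, and it uses nothing about the penalty term beyond its definition.

Several ingredients have precedents. Delbaen et al.\ \cite[Section 2]{DHB} start from a given $f$, decompose $u_t(\xi)$ in the same way, and bound its drift from below by the conjugate of $f$. We turn their inequality into a definition of $f$. The switching argument is a form of the decomposition property of acceptance sets in \cite{D} and \cite{CDK}. Taking the supremum of the drifts of a family stable under pasting is the idea behind the upper variation process of F\"ollmer and Kramkov \cite{FK}. The resulting exchange of supremum and integral is of the kind studied by Rockafellar \cite{R} and by Hiai and Umegaki \cite{HU}.

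\medskip
Section \ref{sec2} lists the classical facts that we use. The theorem is stated and proved in Section \ref{sec3}. The Appendix gives a short proof of the known path regularity of utility processes.

\section{Notation and preliminaries}\label{sec2}

Fix a finite horizon $T>0$ and a $d$-dimensional Brownian motion $B$ on $(\Omega,\F,P)$, with augmented natural filtration $(\F_t)_{t\in[0,T]}$. All stopping times take values in $[0,T]$, and $\int_\sigma^\tau$ means integration over $(\sigma,\tau]$. We write $\mathcal P$ for the predictable $\sigma$-algebra on $(0,T]\times\Omega$ and $m$ for the measure $dt\times dP$ on $\mathcal P$. For martingale theory we refer to \cite{DM} and \cite{RY}.

A probability measure $Q\sim P$ on $\F_T$ has density process $\mathcal E(\int q\,dB)$, where $q$ is predictable and $\int_0^T\Vert q_t\Vert^2dt<\infty$ a.s. We call $q$ the \emph{kernel} of $Q$. By Girsanov's theorem, $B^Q\triangleq B-\int q\,dt$ is a $Q$-Brownian motion.

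\medskip
\textbf{(A) Submartingales.} By the Doob--Meyer and martingale representation theorems, a bounded c\`adl\`ag submartingale $Y$ can be written as
\begin{equation}\label{dm}
Y_t=Y_0+A_t-\int_0^tZ_s\,dB_s .
\end{equation}
Here $A$ is predictable, increasing and integrable with $A_0=0$, and $Z$ is predictable with $\int_0^T\Vert Z_t\Vert^2dt<\infty$ a.s. Moreover, there are a predictable process $a$ with values in $[0,\infty)$ and an $m$-null set $N\in\mathcal P$ such that, almost surely,
\begin{equation}\label{leb}
1_{N^c}\,dA_t=a_t\,dt,\qquad\text{and hence}\qquad dA_t\ge a_t\,dt .
\end{equation}
Indeed, take $a$ and $N$ from the Lebesgue decomposition of the finite measure $H\mapsto E[\int_0^T1_H\,dA]$ on $\mathcal P$ with respect to $m$. The predictable increasing processes $\int1_{N^c}dA$ and $\int a\,dt$ then differ by a martingale, so they coincide.

\medskip
\textbf{(B) Separability.} Up to $m$-null sets, $\mathcal P$ is generated by the countably many sets $(s,T]\times\{B_r\in U\}$, with $r\le s$ rational and $U$ a rational box. Hence the metric space $L^0(m;\R^{d+1})$, with convergence in measure, is separable, and so is each of its subsets.

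\medskip
\textbf{(C) Elementary sets.} A finite union of sets $(s,t]\times F$ with $F\in\F_s$ will be called \emph{elementary}. These sets form an algebra generating $\mathcal P$. Consequently, if $\nu$ is a finite measure on $\mathcal P$ and $H_0,\dots,H_n\in\mathcal P$ are disjoint, there are disjoint elementary sets $H'_0,\dots,H'_n$ with $\sum_i\nu(H_i\triangle H_i')$ as small as we wish. (Approximate each $H_i$ separately, then remove from each approximating set the preceding ones.)

\medskip
Finally we recall conditional convex duality. As in \cite{DPR}, it converts the formula for the penalty into a formula for the utility. We use it for nothing else.

\begin{theorem}\label{dual}
\textbf{(Detlefsen and Scandolo \cite{DS})} Let $\mathcal G\subseteq\mathcal H$ be sub-$\sigma$-algebras of $\F$. Let $v:L^\infty(\mathcal H)\to L^\infty(\mathcal G)$ be monotone and continuous from above, with $v(0)=0$. Suppose that
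$$
v(\xi+\zeta)=v(\xi)+\zeta,\qquad v(\lambda\xi+(1-\lambda)\eta)\ge\lambda v(\xi)+(1-\lambda)v(\eta)
$$
for all $\xi,\eta\in L^\infty(\mathcal H)$ and $\zeta,\lambda\in L^\infty(\mathcal G)$ with $0\le\lambda\le1$. Then
$$
v(\xi)=\essinf_Q\Big\{E_Q[\xi|\mathcal G]+\esssup_{\eta\in L^\infty(\mathcal H)}\big(v(\eta)-E_Q[\eta|\mathcal G]\big)\Big\},
$$
where $Q$ ranges over the probability measures on $\mathcal H$ such that $Q\ll P$ and $Q=P$ on $\mathcal G$.
\end{theorem}

\section{Representation of the penalty term}\label{sec3}

A \emph{dynamic concave utility} is a family of maps $u_{\sigma,\tau}:L^\infty(\F_\tau)\to L^\infty(\F_\sigma)$, indexed by the stopping times $\sigma\le\tau$, with the following properties for $\xi,\eta\in L^\infty(\F_\tau)$:
\begin{itemize}
\item[(a)] $u_{\sigma,\tau}(\xi)\le u_{\sigma,\tau}(\eta)$ whenever $\xi\le\eta$;
\item[(b)] $u_{\sigma,\tau}(\xi+\zeta)=u_{\sigma,\tau}(\xi)+\zeta$ for $\zeta\in L^\infty(\F_\sigma)$;
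\item[(c)] $u_{\sigma,\tau}(\lambda\xi+(1-\lambda)\eta)\ge\lambda u_{\sigma,\tau}(\xi)+(1-\lambda)u_{\sigma,\tau}(\eta)$ for $\lambda\in[0,1]$;
\item[(d)] $u_{\sigma,\tau}(0)=0$.
\end{itemize}
Its \emph{penalty term} at $Q\sim P$ is
\begin{equation}\label{pen}
c_{\sigma,\tau}(Q)\triangleq\esssup_{\xi\in L^\infty(\F_\tau)}\big\{u_{\sigma,\tau}(\xi)-E_Q[\xi|\F_\sigma]\big\}\ \ge0 .
\end{equation}
We keep the assumptions of \cite{DPR} and their labels, except that (h) is required only at time $0$.

\medskip\noindent\textbf{Assumption (e)} (continuity from above): if $\xi_n\downarrow\xi$ a.s., with all terms and the limit in $L^\infty(\F_\tau)$, then $u_{\sigma,\tau}(\xi_n)\to u_{\sigma,\tau}(\xi)$ a.s.

\medskip\noindent\textbf{Assumption (f)} (time-consistency): $u_{\sigma,\upsilon}=u_{\sigma,\tau}\circ u_{\tau,\upsilon}$ for $\sigma\le\tau\le\upsilon$.

\medskip\noindent\textbf{Assumption (g)} (locality): for $F\in\F_\sigma$,
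$$u_{\sigma,\tau}(1_F\xi+1_{F^c}\eta)=1_Fu_{\sigma,\tau}(\xi)+1_{F^c}u_{\sigma,\tau}(\eta).$$

\noindent\textbf{Assumption (h)}: $c_{0,T}(P)=0$.

\medskip
Let $\mathcal Q_{\sigma,\tau}$ be the set of probability measures $Q\sim P$ on $\F_\tau$ that agree with $P$ on $\F_\sigma$. Such a measure is extended to $\F_T$ by keeping its density.

\begin{theorem}\label{main}
\textbf{(Delbaen, Peng and Rosazza Gianin; Theorem 3.2; \cite{DPR})} Assume (a)--(h). There is a $\mathcal P\otimes\mathcal B(\R^d)$-measurable function $f(t,\omega,x)$ with values in $[0,+\infty]$, proper, convex and lower semi-continuous in $x$, such that the following hold for all stopping times $\sigma\le\tau$.
\begin{itemize}
\item[(i)] For every $Q\sim P$, with kernel $q$,
$$
c_{\sigma,\tau}(Q)=E_Q\Big[\int_\sigma^\tau f(t,q_t)\,dt\,\Big|\,\F_\sigma\Big],
$$
the value $+\infty$ being allowed.
\item[(ii)] For every $\xi\in L^\infty(\F_\tau)$,
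$$
u_{\sigma,\tau}(\xi)=\essinf_{Q\in\mathcal Q_{\sigma,\tau}}E_Q\Big[\xi+\int_\sigma^\tau f(t,q_t)\,dt\,\Big|\,\F_\sigma\Big].
$$
\end{itemize}
\end{theorem}

We first construct $f$. Two short lemmas then prepare the proof.

Write $u_\sigma\triangleq u_{\sigma,T}$. By (b) and (d), $u_\tau$ is the identity on $L^\infty(\F_\tau)$. Hence, by (f), $u_{\sigma,\tau}$ is the restriction of $u_\sigma$, and $u_\sigma\circ u_\tau=u_\sigma$ for $\sigma\le\tau$. Furthermore,
\begin{equation}\label{sub}
-\Vert\xi\Vert_\infty\le u_\sigma(\xi)\le E[\xi|\F_\sigma],\qquad\xi\in L^\infty(\F_T).
\end{equation}
The first inequality follows from (a). For the second, let $F\in\F_\sigma$ and $\eta=1_F(\xi-u_\sigma(\xi))$. Then $u_\sigma(\eta)=0$ by (b), (d) and (g). So $u_0(\eta)=0$, and (h) gives $E[\eta]\ge0$.

In particular $u_s(\xi)=u_s(u_t(\xi))\le E[u_t(\xi)|\F_s]$ for $s\le t$, so $(u_t(\xi))_t$ is a bounded submartingale. It has a c\`adl\`ag version $Y^\xi$ such that
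\begin{equation}\label{agg}
Y^\xi_\sigma=u_\sigma(\xi)\quad\text{for every stopping time }\sigma .
\end{equation}
This fact is due to Bion-Nadal \cite{BN} and is proved in the Appendix. Let $A^\xi,Z^\xi,a^\xi,N^\xi$ be associated with $Y^\xi$ as in (\ref{dm}) and (\ref{leb}).

By (B), we can choose $\xi_0,\xi_1,\ldots\in L^\infty(\F_T)$ so that the pairs $(Z^{\xi_i},a^{\xi_i})$ are dense in $\{(Z^\xi,a^\xi):\xi\in L^\infty(\F_T)\}$ for convergence in $m$-measure. We abbreviate the superscript $\xi_i$ to $i$, and we take $\xi_0=0$, with $Z^0\equiv0$ and $a^0\equiv0$. Set
\begin{equation}\label{deff}
f(t,\omega,x)\triangleq\sup_{i\ge0}\,\{Z^i_t(\omega)\cdot x-a^i_t(\omega)\}.
\end{equation}
The values at $t=0$ play no role and may be set to $0$.

\begin{proposition}\label{propf}
The function $f$ is nonnegative, $\mathcal P\otimes\mathcal B(\R^d)$-measurable, convex and lower semi-continuous in $x$, and it vanishes at $x=0$. For each $\xi\in L^\infty(\F_T)$, outside an $m$-null set,
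\begin{equation}\label{dom}
Z^\xi_t\cdot x-a^\xi_t\le f(t,x)\quad\text{for all }x\in\R^d .
\end{equation}
\end{proposition}

\begin{proof}
The function $f$ is a countable supremum of affine functions with predictable coefficients. One of them is zero, and all are nonpositive at $x=0$. This gives the first assertion. Inequality (\ref{dom}) holds for every $\xi_i$. It extends to $\xi$ because $(Z^\xi,a^\xi)$ is the $m$-a.e.\ limit of a sequence of pairs $(Z^i,a^i)$.
\end{proof}

The next lemma is the switching argument.

\begin{lemma}\label{paste}
Let $\sigma\le\rho$ be stopping times and let $H_0,\dots,H_n$ be disjoint elementary sets. Then
$$
\eta\triangleq\sum_{i=0}^n\int_\sigma^\rho1_{H_i}\,dY^i
$$
belongs to $L^\infty(\F_\rho)$, and $u_\sigma(\eta)=0$.
\end{lemma}

\begin{proof}
Choose $0=t_0<\dots<t_l=T$ such that $H_i=\bigcup_{j<l}(t_j,t_{j+1}]\times F_{ij}$ for all $i$, where $F_{0j},\dots,F_{nj}\in\F_{t_j}$ are disjoint. Put $\sigma_j=(t_j\vee\sigma)\wedge\rho$. Then $\eta=\sum_{j<l}\Delta_j$, with
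$$
\Delta_j=\sum_{i=0}^n1_{F_{ij}}\big(Y^i_{\sigma_{j+1}}-Y^i_{\sigma_j}\big).
$$
The increments vanish on $\{\rho\le t_j\}$. We may therefore replace $F_{ij}$ by $F_{ij}\cap\{t_j<\rho\}$, which lies in $\F_{t_j\wedge\rho}\subseteq\F_{\sigma_j}$. In particular $\Delta_j\in L^\infty(\F_{\sigma_{j+1}})$.

By (\ref{agg}), (b) and (f), $u_{\sigma_j}(Y^i_{\sigma_{j+1}}-Y^i_{\sigma_j})=0$ for each $i$. So $u_{\sigma_j}(\Delta_j)=0$ by (g) and (d). Since $u_\sigma=u_\sigma\circ u_{\sigma_j}$, property (b) gives
$$
u_\sigma(\Delta_0+\dots+\Delta_j)=u_\sigma(\Delta_0+\dots+\Delta_{j-1}).
$$
By induction, $u_\sigma(\eta)=u_\sigma(0)=0$.
\end{proof}

\begin{lemma}\label{loc}
Let $Q\sim P$ have kernel $q$, let $\sigma\le\tau$, and let $\Xi\subset L^\infty(\F_T)$ be finite. There are stopping times $\sigma\le\tau_1\le\tau_2\le\dots\le\tau$, almost surely equal to $\tau$ for large $k$, such that for all $k$, all $\xi\in\Xi$ and all elementary $H$,
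\begin{equation}\label{drift}
E_Q\Big[-\int_\sigma^{\tau_k}1_H\,dY^\xi\,\Big|\,\F_\sigma\Big]
=E_Q\Big[\int_\sigma^{\tau_k}1_H\,(Z^\xi_t\cdot q_t\,dt-dA^\xi_t)\,\Big|\,\F_\sigma\Big].
\end{equation}
Moreover, $\int_\sigma^{\tau_k}|Z^\xi_t\cdot q_t|\,dt$ and $A^\xi_{\tau_k}-A^\xi_\sigma$ are $Q$-integrable.
\end{lemma}

\begin{proof}
Take
$$
\tau_k=\tau\wedge\inf\Big\{t\ge\sigma:\int_\sigma^t\Big(\Vert q_s\Vert^2+\sum_{\xi\in\Xi}\Vert Z^\xi_s\Vert^2\Big)ds\ge k\Big\}.
$$
By (\ref{dm}),
$$
-dY^\xi_t=Z^\xi_t\,dB^Q_t+Z^\xi_t\cdot q_t\,dt-dA^\xi_t .
$$
On $(\sigma,\tau_k]$, the first term on the right gives a square-integrable $Q$-martingale, and the second has total variation at most $k$. As $Y^\xi$ is bounded, $A^\xi_{\tau_k}-A^\xi_\sigma$ is $Q$-integrable. Integrating $1_H$ and conditioning on $\F_\sigma$ gives (\ref{drift}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $f$ as in (\ref{deff}). It has the required regularity by Proposition \ref{propf}. Fix $\sigma\le\tau$.

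\medskip
(i) Fix $Q\sim P$ and put $I\triangleq E_Q[\int_\sigma^\tau f(t,q_t)\,dt\,|\,\F_\sigma]$.

\medskip\noindent\textit{Step 1: $c_{\sigma,\tau}(Q)\le I$.} Let $\xi\in L^\infty(\F_\tau)$. Apply Lemma \ref{loc} with $\Xi=\{\xi\}$ and $H=(0,T]\times\Omega$. By (\ref{leb}), (\ref{dom}) and $f\ge0$,
$$
E_Q\big[Y^\xi_\sigma-Y^\xi_{\tau_k}\,\big|\,\F_\sigma\big]\le E_Q\Big[\int_\sigma^{\tau_k}(Z^\xi_t\cdot q_t-a^\xi_t)\,dt\,\Big|\,\F_\sigma\Big]\le I .
$$
Since $\tau_k=\tau$ eventually, $Y^\xi_{\tau_k}$ converges boundedly to $Y^\xi_\tau=\xi$. Hence $u_{\sigma,\tau}(\xi)-E_Q[\xi|\F_\sigma]\le I$, and we take the essential supremum over $\xi$.

\medskip\noindent\textit{Step 2: $I\le c_{\sigma,\tau}(Q)$.} Fix $F\in\F_\sigma$ and $n,k\ge1$. Let $\tau_k$ be given by Lemma \ref{loc} for $\Xi=\{\xi_0,\dots,\xi_n\}$. By that lemma,
$$
\mu_i(H)\triangleq E_Q\Big[1_F\int_\sigma^{\tau_k}1_H\,(Z^i_t\cdot q_t\,dt-dA^i_t)\Big],\qquad0\le i\le n,
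$$
are finite signed measures on $\mathcal P$. We claim that, for disjoint $H_0,\dots,H_n\in\mathcal P$,
\begin{equation}\label{key}
\sum_{i=0}^n\mu_i(H_i)\le E_Q[1_F\,c_{\sigma,\tau}(Q)].
\end{equation}
By (C), applied to $\nu=\sum_i|\mu_i|$, it suffices to consider elementary sets. For these, let $\eta$ be as in Lemma \ref{paste} with $\rho=\tau_k$. By (\ref{drift}), the left side of (\ref{key}) equals $E_Q[-1_F\eta]$. Since $\eta\in L^\infty(\F_\tau)$ and $u_{\sigma,\tau}(\eta)=0$, definition (\ref{pen}) gives $E_Q[-\eta|\F_\sigma]\le c_{\sigma,\tau}(Q)$. This proves the claim.

Now put
$$
h^n_t\triangleq\max_{0\le i\le n}\,(Z^i_t\cdot q_t-a^i_t).
$$
Let $H_i$ be the set of points outside $N^0\cup\dots\cup N^n$ at which $i$ is the first index attaining this maximum. The $H_i$ are predictable and disjoint. They cover $(0,T]\times\Omega$ up to a set that is null for $m$, hence for $dt\times dQ$. On $H_i$ we have $dA^i_t=a^i_t\,dt$ by (\ref{leb}). Thus (\ref{key}) becomes
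$$
E_Q\Big[1_F\int_\sigma^{\tau_k}h^n_t\,dt\Big]\le E_Q[1_F\,c_{\sigma,\tau}(Q)].
$$
Let $k\to\infty$, and then $n\to\infty$. Since $0\le h^n_t\uparrow f(t,q_t)$, monotone convergence yields $E_Q[1_FI]\le E_Q[1_Fc_{\sigma,\tau}(Q)]$. Choosing $F=\{c_{\sigma,\tau}(Q)\le r<I\}$ for each rational $r\ge0$ shows that all these sets are null. Hence $I\le c_{\sigma,\tau}(Q)$.

\medskip
(ii) By (g), inequality (c) holds for simple $\F_\sigma$-measurable weights $\lambda$. It extends to all $\F_\sigma$-measurable weights in $[0,1]$, because (a) and (b) make $u_{\sigma,\tau}$ Lipschitz for the $L^\infty$ norm. Theorem \ref{dual} therefore gives
$$
u_{\sigma,\tau}(\xi)=\essinf_Q\big\{E_Q[\xi|\F_\sigma]+c_{\sigma,\tau}(Q)\big\},
$$
over the $Q\ll P$ on $\F_\tau$ that agree with $P$ on $\F_\sigma$, with $c_{\sigma,\tau}(Q)$ still defined by (\ref{pen}). For such a $Q$ and $0<\varepsilon<1$, the measure $Q_\varepsilon=(1-\varepsilon)Q+\varepsilon P$ lies in $\mathcal Q_{\sigma,\tau}$, and
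$$
E_{Q_\varepsilon}[\,\cdot\,|\F_\sigma]=(1-\varepsilon)E_Q[\,\cdot\,|\F_\sigma]+\varepsilon E[\,\cdot\,|\F_\sigma].
$$
By (\ref{pen}) and (\ref{sub}), $c_{\sigma,\tau}(Q_\varepsilon)\le(1-\varepsilon)c_{\sigma,\tau}(Q)$. Letting $\varepsilon\downarrow0$ shows that the essential infimum may be restricted to $\mathcal Q_{\sigma,\tau}$. Substituting (i) completes the proof.
\end{proof}

\begin{remark}
Concavity was used only in (ii). Part (i), with a convex $f$, therefore holds for every family satisfying (a), (b) and (d)--(h).
\end{remark}

\begin{remark}
As noted in \cite{DPR}, one may assume instead of (h) that $c_{0,T}(R)=0$ for some $R\sim P$. Let $r$ be the kernel of $R$. The $R$-Brownian motion $B^R$ has the predictable representation property in $(\F_t)$, so the proof applies with $(R,B^R,q-r)$ in place of $(P,B,q)$. It gives $f(t,x)=\sup_i\{Z^i_t\cdot(x-r_t)-a^i_t\}$, with the decompositions taken under $R$. In (ii) it does not matter whether $Q$ agrees with $P$ or with $R$ on $\F_\sigma$, since a positive $\F_\sigma$-measurable factor in the density leaves $E_Q[\,\cdot\,|\F_\sigma]$ unchanged.
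\end{remark}

\section{Appendix}

We prove (\ref{agg}), using only what precedes it.

\begin{lemma}
\textbf{(Bion-Nadal \cite{BN})} For each $\xi\in L^\infty(\F_T)$ there is a bounded, adapted, c\`adl\`ag process $Y$ such that $Y_\sigma=u_\sigma(\xi)$ a.s.\ for every stopping time $\sigma$.
\end{lemma}

\begin{proof}
Let $D_n=\{jT2^{-n}:0\le j\le2^n\}$ and $D=\bigcup_nD_n$. Since $(u_t(\xi))_t$ is a bounded submartingale, Doob's regularisation theorem shows that
$$
Y_t\triangleq\lim_{s\in D,\ s>t,\ s\to t}u_s(\xi)\quad(t<T),\qquad Y_T\triangleq\xi,
$$
defines, outside a null set, a bounded adapted c\`adl\`ag process.

Given $\sigma$, let $\sigma_n$ be the first point of $D_n$ strictly after $\sigma$, with $\sigma_n=T$ on $\{\sigma=T\}$. Fix $s\in D_n$ and put $F=\{\sigma_n=s\}$. The variables $1_Fu_{\sigma_n}(\xi)$ and $1_Fu_s(\xi)$ are $\F_{\sigma_n\wedge s}$-measurable, so $u_{\sigma_n\wedge s}$ leaves them unchanged. By (g) and (f), it also maps both to $1_Fu_{\sigma_n\wedge s}(\xi)$. Hence $u_{\sigma_n}(\xi)=u_s(\xi)$ on $\{\sigma_n=s\}$, and so $u_{\sigma_n}(\xi)\to Y_\sigma$ a.s.\ and boundedly. By (\ref{sub}),
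$$
u_\sigma(\xi)=u_\sigma(u_{\sigma_n}(\xi))\le E[u_{\sigma_n}(\xi)|\F_\sigma]\longrightarrow Y_\sigma .
$$

For the opposite inequality, put $\eta_n=\xi-\inf_{k\ge n}u_{\sigma_k}(\xi)$. By (a) and (b), $u_{\sigma_n}(\eta_n)\ge u_{\sigma_n}(\xi-u_{\sigma_n}(\xi))=0$, and hence $u_\sigma(\eta_n)\ge0$. Since $\eta_n\downarrow\xi-Y_\sigma$, (e) and (b) give $u_\sigma(\xi)-Y_\sigma\ge0$.
\end{proof}

\end{document}
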